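\documentclass[multphys,vecphys]{svmult}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\G}{\mathcal{G}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Ver}{\mathrm{Ver}}
\newcommand{\Hor}{\mathrm{Hor}}
\newcommand{\Riem}{\mathrm{Riem}(\Sigma)}
\newcommand{\R}{\mathcal{R}}

\begin{document}

\title*{The Wheeler--DeWitt Metric on Superspace:\\ Signature and Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{The Wheeler--DeWitt Metric on Superspace}
\institute{}
\maketitle

\begin{abstract}
We determine the number of negative directions of the Wheeler--DeWitt metric
at every geometry of a closed three-manifold, for any positive lapse and with
scalar matter. In vacuum and for constant lapse, this number is one if the
Ricci tensor is non-negative and infinite otherwise. The metric descends to
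superspace if the Ricci tensor is definite, and generically fails to do so if
it is not. Consequences for topology and cosmology are discussed.
\end{abstract}

\section{Introduction}

The kinetic energy of the gravitational field is not positive. At each point
of space, a change of the volume element contributes with a sign opposite to
that of a change of shape \cite{DeWitt}. The space $\Riem$ of metrics on a
three-manifold $\Sigma$ therefore has infinitely many timelike directions.
Some of them merely relabel the points of $\Sigma$. How many remain in
superspace, the quotient of $\Riem$ by diffeomorphisms, decides whether the
Wheeler--DeWitt equation singles out one intrinsic time.

Two questions arise. Does the kinetic energy define a metric on superspace at
all? And what is its signature? In their account of geometrodynamics, Giulini
and Kiefer \cite{GK} report partial answers for constant lapse, which go back
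to Friedman and Higuchi \cite{FH} and Giulini \cite{G95}. Near the round
three-sphere there is one negative direction. At Ricci-negative metrics there
are infinitely many, and no gauge direction is orthogonal to all gauge
directions. The construction works at non-flat Einstein metrics and
degenerates at metrics with a flat region. As far as we know, this is still
the state of the problem; see the later surveys in \cite{HMW,G09}. In
particular, \cite{G95} leaves open where the singular geometries lie, how far
one can go from the round sphere before the signature changes, and whether the
non-ellipticity of the equation for the shift is a real obstruction.

We shall see that these matters are governed by a single tensor. Let $\Sigma$
be closed and connected, let $h$ be its metric, $\alpha>0$ the lapse, and
$\phi:\Sigma\to\mathbb{R}^k$ a collection of $k\geq0$ minimally coupled scalar
fields. All fields are smooth, and a factor $\sqrt{\kappa}=\sqrt{8\pi G}$ is
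absorbed into $\phi$. We set
\begin{equation}
\label{S}
S_{ab}:=R_{ab}-\alpha^{-1}\nabla_a\nabla_b\alpha
+\alpha^{-1}(\Delta\alpha)\,h_{ab}-\partial_a\phi\cdot\partial_b\phi\,.
\end{equation}
In vacuum and for constant lapse, $S$ is just the Ricci tensor. For fixed
$\alpha$ and $\phi$, let $\R_+$ and $\R_-$ be the open sets of metrics for
which $S$ is everywhere positive definite and everywhere negative definite,
respectively, and put $\R=\R_+\cup\R_-$. We call $h$ \emph{regular} if the
kinetic energy descends to superspace at $h$, and we call the number of its
negative physical directions the \emph{index}. Both notions are made precise
in the next section.

\begin{theorem}
\label{T1}
The index is one if $S\geq0$ everywhere on $\Sigma$. In every other case it is
infinite.
\end{theorem}

\begin{theorem}
\label{T2}
Every metric in $\R$ is regular. The induced metric is non-degenerate, with
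signature $(1,\infty)$ on $\R_+$ and $(\infty,\infty)$ on $\R_-$.
\end{theorem}

\begin{theorem}
\label{T3}
The regular metrics outside $\R$ form a meagre subset of $\Riem$ in the
$C^\infty$ topology. The interior of the set of regular metrics is exactly
$\R$.
\end{theorem}

One part of this has close relatives in Riemannian geometry. The inequality
behind the first sentence of Theorem~\ref{T1} is of `almost-Schur' type. Its
proof follows De~Lellis and Topping \cite{DT}, whose argument was extended to
general symmetric tensors by Cheng \cite{Cheng} and to weighted integrals by
Li and Xia \cite{LX}. For constant lapse and no matter the inequality is
contained in \cite{Cheng}. What we add are the converse, which leaves no index
between one and infinity, and Theorems~\ref{T2} and~\ref{T3}. The last of
these takes most of the work. All three concern prescribed lapse. They are
thus distinct from the thin-sandwich theorems \cite{BF,G99}, where the lapse
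is eliminated by the Hamiltonian constraint.

\section{Vertical and horizontal directions}

We write a velocity as $V=(v,w)$, with $\dot h=2v$ and $\dot\phi=w$. Up to a
constant factor the kinetic energy is the quadratic form of
\begin{equation}
\label{G}
\G(V,V')=\int_\Sigma\alpha^{-1}
\bigl(v_{ab}v'^{ab}-\tr v\,\tr v'+w\cdot w'\bigr)\,.
\end{equation}
Integrals are taken with the volume element $d\mu$ of $h$, and $\|\cdot\|_s$
is the Sobolev norm of order $s$. Constants $C$ may change from line to line.

A shift $\beta$ generates the velocity
$(\nabla_{(a}\beta_{b)},\beta^a\partial_a\phi)$. It pays to write
$\beta_a=\alpha^2\omega_a$ and to denote this velocity by $V_\omega$. The
$V_\omega$ form the vertical space $\Ver$. Its $\G$-orthogonal complement
among the smooth velocities is the horizontal space $\Hor$. Thus
$V=\alpha(K,\Pi)$ is horizontal precisely if it solves the diffeomorphism
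constraint,
\begin{equation}
\label{mom}
\nabla^b(K_{ab}-h_{ab}\tr K)=\Pi\cdot\partial_a\phi\,.
\end{equation}

The \emph{index} is the supremum of the dimensions of subspaces of $\Hor$ on
which $\G$ is negative definite. The metric $h$ is \emph{regular} if the space
of smooth velocities equals $\Ver\oplus\Hor$. Then every direction in
superspace has a unique horizontal lift, and $\G$ induces a metric
there.\footnote{For non-constant lapse, (\ref{G}) is diffeomorphism invariant
only if $\alpha$ is transported along with $h$ and $\phi$. Our statements
refer to a given triple $(h,\alpha,\phi)$, or to subsets of $\Riem$ at fixed
$\alpha$ and $\phi$.} The number of positive horizontal directions is always
infinite, since (\ref{mom}) is solved by $\Pi=0$ and any transverse traceless
$K$, and these form an infinite dimensional space \cite{BEM}.

Our basic identity expresses $\G$ on vertical vectors. With
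$(d\omega)_{ab}=\nabla_a\omega_b-\nabla_b\omega_a$ and $\sigma:=\alpha^3S$ it
reads
\begin{equation}
\label{Q}
Q(\omega,\omega'):=\G(V_\omega,V_{\omega'})
=\int_\Sigma\Bigl(\tfrac14\alpha^3(d\omega)_{ab}(d\omega')^{ab}
-\sigma(\omega,\omega')\Bigr)\,.
\end{equation}
In vacuum, the case $\alpha=1$ appears in \cite{G95}, and the case
$\omega=df$ is the weighted Reilly formula of \cite{LX} on a closed manifold.

To prove (\ref{Q}), put $\gamma=1/\alpha$ and
$v_{ab}=\nabla_{(a}\beta_{b)}$. The Ricci identity gives
\[
|v|^2-(\tr v)^2=\tfrac14|d\beta|^2-\Ric(\beta,\beta)
+\dv(\nabla_\beta\beta-\beta\dv\beta)\,.
\]
We multiply by $\gamma$ and integrate by parts, using
$\langle\nabla_\beta\beta,\nabla\gamma\rangle=d\beta(\beta,\nabla\gamma)
+\frac12\langle\nabla|\beta|^2,\nabla\gamma\rangle$. The last term becomes
\[
-\!\int\bigl[\nabla^2\gamma(\beta,\beta)
+2\langle\nabla_\beta\beta,\nabla\gamma\rangle\bigr]
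=\int\bigl[(\Delta\gamma\,h-\nabla^2\gamma)(\beta,\beta)
+2\,d\beta(\nabla\gamma,\beta)\bigr]\,.
\]
On the other hand, $\omega=\gamma^2\beta$ implies
\[
\tfrac14\alpha^3|d\omega|^2=\tfrac14\gamma|d\beta|^2
+2\,d\beta(\nabla\gamma,\beta)
+2\gamma^{-1}\bigl(|d\gamma|^2h-d\gamma\otimes d\gamma\bigr)(\beta,\beta)\,.
\]
Subtract these expressions, use
$\nabla^2\gamma-2\gamma^{-1}d\gamma\otimes d\gamma=-\gamma^2\nabla^2\alpha$,
and add the matter term $\int\gamma|\beta^a\partial_a\phi|^2$. This yields
(\ref{Q}) for $\omega'=\omega$, and polarization gives the general case.

We also need the operators belonging to these forms. Define $\mathcal{D}$ by
$\G(V,V_\omega)=\int\langle\mathcal{D}V,\omega\rangle$, so that
$\Hor=\ker\mathcal{D}$. By (\ref{Q}), the symmetric operator
$A\omega:=\mathcal{D}V_\omega$ is
\begin{equation}
\label{A}
(A\omega)^b=-\tfrac12\nabla_a\bigl(\alpha^3(d\omega)^{ab}\bigr)
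-\sigma^{ab}\omega_a\,.
\end{equation}
It is not elliptic, because $A\,df=-\sigma\,df$.

Let $\mathcal{K}=\{\omega\mid V_\omega=0\}$. Its elements correspond to
Killing fields that preserve $\phi$. For every smooth $j$ that is
$L^2$-orthogonal to $\mathcal{K}$ there is a smooth velocity $Z(j)$, linear in
$j$, such that
\begin{equation}
\label{Z}
\mathcal{D}Z(j)=j\,,\qquad\|Z(j)\|_0\leq C\|j\|_{-1}\,.
\end{equation}
This is the usual Berger--Ebin argument \cite{BE}. The operator
$\rho:\omega\mapsto V_\omega$ has injective symbol, so that $\rho^*\rho$ is
elliptic with kernel $\mathcal{K}$. Write $\G(V,V')=(JV,V')_{L^2}$ with a
pointwise invertible $J$, solve $\rho^*\rho\,\omega=j$ with
$\omega\perp\mathcal{K}$, and take $Z(j)=J^{-1}V_\omega$.

Hence the range of $\mathcal{D}$ is $\mathcal{K}^\perp$. Since also
$\Ver\cap\Hor=\rho(\ker A)$, we find that on smooth fields
\begin{equation}
\label{reg}
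h\ \text{is regular}\quad\Longleftrightarrow\quad
\ker A=\mathcal{K}\ \ \text{and}\ \ \operatorname{range}A=\mathcal{K}^\perp\,.
\end{equation}

\section{Why one or infinitely many}

One negative direction is always present. For $V_0=(\alpha h,0)$ and any $V$
we have $\G(V_0,V)=-2\int\tr v$, which is $-2$ times the rate of change of the
total volume. Diffeomorphisms preserve the volume, so $V_0$ is horizontal. Its
norm is $\G(V_0,V_0)=-6\int\alpha<0$.

Now let $V$ be horizontal with $\int\tr v=0$. Then we can solve
$\dv(\alpha^2\nabla f)=\tr v$, and the tensor part of $W:=V-V_{df}$ is
traceless. As $V$ is orthogonal to $V_{df}$, we have
$\G(W,W)=\G(V,V)+Q(df,df)$. By (\ref{Q}) this means
\begin{equation}
\label{pos}
\G(V,V)=\int\alpha^{-1}|W|^2+\int\sigma(df,df)\,.
\end{equation}
If $S\geq0$, the form $\G$ is therefore non-negative on a hyperplane in
$\Hor$, and the index is one. Splitting off the component along $V_0$ gives,
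for all horizontal $V$, the sharp bound
\begin{equation}
\label{rev}
\G(V,V)\geq-\frac23\,\frac{\bigl(\int\tr v\bigr)^2}{\int\alpha}\,.
\end{equation}

For the converse we have to produce exact solutions of (\ref{mom}) with
negative norm. The idea is that $V_{df}$ is almost horizontal if $f$
oscillates rapidly, and that the correction which makes it horizontal reverses
the sign of its norm. For any function $f$, the field $\sigma\,df=-A\,df$ is
orthogonal to $\mathcal{K}$. We may thus form
\[
U_f:=V_{df}+Z(\sigma\,df)\,,
\]
which is linear in $f$ and satisfies $\mathcal{D}U_f=0$. Writing
$Z=U_f-V_{df}$, orthogonality gives $\G(Z,Z)=\G(U_f,U_f)+Q(df,df)$. Moreover,
$\|Z\|_0\leq C\|\sigma\,df\|_{-1}\leq C\|f\|_0$ by (\ref{Z}). Consequently
\begin{equation}
\label{neg}
\G(U_f,U_f)\leq\int\bigl(\sigma(df,df)+Cf^2\bigr)\,,
\end{equation}
with $C$ independent of $f$.

Suppose that $S(\xi,\xi)<0$ for some covector $\xi$ at some point. Then there
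is a function $\psi$ with $\sigma(d\psi,d\psi)<0$ on an open set. In that set
choose infinitely many non-zero cut-off functions $\chi_i$ with disjoint
supports, and let $f_i=\chi_i\sin(\nu_i\psi)$. The right-hand side of
(\ref{neg}) for $f_i$ is
$\frac12\nu_i^2\int\chi_i^2\sigma(d\psi,d\psi)+O(\nu_i)$, which is negative
for large $\nu_i$. It has no cross terms between different $f_i$, and so it is
negative definite on their span. On this span $f\mapsto U_f$ is therefore
injective, and $\G$ is negative definite on the image. This proves
Theorem~\ref{T1}.

There are two remarks to be made. First, the shifts used here are of the form
$\alpha^2\nabla f=\alpha\nabla\alpha'-\alpha'\nabla\alpha$ with
$\alpha'=\alpha f$. They are exactly those which appear in the Poisson bracket
of the Hamiltonian constraint for $\alpha$ with another Hamiltonian
constraint. Second, $S$ has a spacetime meaning. Consider the static metric
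$-\alpha^2dt^2+h$ with time-independent $\phi$, and a null vector $l=n+e$,
where $n$ is the unit normal to $\Sigma$ and $e$ a unit tangent vector. Then
$S(e,e)=(R_{\mu\nu}-\kappa T_{\mu\nu})l^\mu l^\nu$. In vacuum, $S\geq0$ is
thus the null convergence condition for this auxiliary spacetime, known to
geometers as the sub-static condition \cite{LX}.

\section{Where the metric exists}

Let us now assume that $S$ is definite and verify the two conditions in
(\ref{reg}).

Suppose $A\omega=0$. Then $V_\omega$ is both vertical and horizontal, so that
$Q(\omega,\omega)=0$. If $S<0$, equation (\ref{Q}) gives $\omega=0$. If $S>0$,
we apply (\ref{pos}) to $V=V_\omega$, which preserves the volume. It gives
$W=0$ and $df=0$, hence $V_\omega=0$. In both cases $\ker A=\mathcal{K}$.

To find the range we complete $A$ to an elliptic operator. Put
$D\omega=\dv(\sigma\omega)$, with adjoint $D^*p=-\sigma\,dp$, and put
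$Pf=-\dv(\sigma\,df)$. From (\ref{A}) we have $\dv A\omega=-D\omega$. The
scalar operator $P$ is elliptic and symmetric, and its kernel consists of the
constants. Choose $\tau>0$ such that $1/\tau$ is not an eigenvalue of $P$, and
let
\[
\tilde A=A+\tau D^*D\,.
\]
The principal symbol of $\tilde A$ at $\xi\neq0$ is the quadratic form
\[
\omega\mapsto\tfrac12\alpha^3\bigl(|\xi|^2|\omega|^2
-\langle\xi,\omega\rangle^2\bigr)+\tau\,\sigma(\xi,\omega)^2\,,
\]
which is positive definite because $\sigma(\xi,\xi)\neq0$. So $\tilde A$ is
elliptic and symmetric.

If $\tilde A\eta$ is divergence free, then $p=D\eta$ obeys $-p+\tau Pp=0$.
Hence $p=0$ and $\tilde A\eta=A\eta$. Since $A\eta=0$ also implies $D\eta=0$,
we obtain $\ker\tilde A=\ker A=\mathcal{K}$.

Given a smooth $j\perp\mathcal{K}$, first solve $Pf=\dv j$. Then $j-A\,df$ is
divergence free and orthogonal to $\mathcal{K}$. By the Fredholm alternative
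it equals $\tilde A\eta$ for some smooth $\eta$, and by the preceding paragraph
$A(\eta+df)=j$. Thus $h$ is regular.

Finally, a horizontal vector orthogonal to $\Hor$ is now orthogonal to all
velocities, and so it vanishes. The induced metric is therefore
non-degenerate. Its signature follows from Theorem~\ref{T1}, and
Theorem~\ref{T2} is proved.

\section{Deforming the tensor $S$}

Outside $\R$ the operator $P$ has real characteristics. That alone does not
prevent smooth solvability. On a torus, for example, a wave operator with
constant coefficients can be inverted on smooth functions of mean zero if its
coefficients obey a Diophantine condition. What we can show is that such
solvability never survives all small changes of $h$. For this we need a
deformation which moves $S$ in a definite direction, up to rescalings and
diffeomorphisms.

In this section we regard $S=S(h)$ as a contravariant tensor, and otherwise
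move indices with $h$. Let $S'_h$ be the linearization of $S$ at fixed
$\alpha$ and $\phi$. For a triple $z=(u,Y,b)$, consisting of a symmetric
tensor, a vector field and a function, set
\begin{equation}
\label{L}
\mathcal{L}_hz:=S'_h(u)+L_YS(h)+b\,S(h)\,.
\end{equation}

\begin{lemma}
\label{Lem}
For a $C^\infty$-dense set of metrics $h$ there is a smooth $z$ such that
$\mathcal{L}_hz$ is positive definite at every point of $\Sigma$.
\end{lemma}

Conformal changes will achieve this outside a small ball. Inside the ball we
add a weak, rapid oscillation to $h$ and use the average of a product of two
oscillations, as in Nash's corrugations \cite{Nash}. Lie derivatives serve to
overcome the Bianchi identity, as in DeTurck's work on prescribed Ricci
curvature \cite{DeTurck}.

\subsection{Conformal changes}

Let $B\subset\Sigma$ be any open ball. Choose a Morse function $\theta$ and
move its critical points into $B$ by a diffeomorphism. For
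$\zeta=e^{\lambda\theta}$ and $z_0=(-2\zeta h,0,0)$ we get
\begin{equation}
\label{conf}
\mathcal{L}_hz_0=\nabla^2\zeta+(\Delta\zeta)h+O(|\zeta|+|d\zeta|)
=\zeta\bigl(\lambda^2(d\theta\otimes d\theta+|d\theta|^2h)+O(\lambda)\bigr)\,.
\end{equation}
For large $\lambda$ this is positive definite on $\Sigma\setminus B$.

We shall also use the following local freedom. If $\zeta$ and $d\zeta$ vanish
at a point $x_0$, then passing to $e^{-2\zeta}h$ changes $S(x_0)$ by
$\nabla^2\zeta+(\Delta\zeta)h$, which can be any symmetric tensor. Hence
\emph{any sufficiently small change of $S(x_0)$ can be produced by a
$C^\infty$-small change of $h$.}

Starting from an arbitrary metric, we may therefore assume that at some point
$x_0$ an eigenvalue $p$ of $S$ and the trace $r=\tr S$ satisfy
\begin{equation}
\label{gen}
p\,r\,(r-2p)(3r-2p)\neq0\,.
\end{equation}
Choose a function $\psi$ such that $\xi:=d\psi$ is a unit eigenvector for $p$
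at $x_0$. Let $U$ be a coordinate neighbourhood of $x_0$ on which
$S(\xi,\xi)\neq0$, and write $s=S\xi$.

\subsection{Oscillating solutions}

Let $\nu$ be a large parameter. We write $O_n$ for a field, supported in a
fixed compact subset of $U$, whose $C^l$ norm is $O(\nu^{n+l})$ for every $l$.
Consider the bundle of symmetric tensors
\[
\mathcal{N}=\bigl\{T\mid T\xi=\tfrac12(\tr T)\,\xi\bigr\}\,.
\]
The second-order part of $S'_h(u)$ is that of the linearized Ricci tensor,
$\frac12(-\Delta u_{ab}-\nabla_a\nabla_b\tr u+2\nabla^c\nabla_{(a}u_{b)c})$.
For a section $T$ of $\mathcal{N}$ and a vector field $y$, both compactly
supported in $U$, we therefore have
\begin{align}
\label{w1}
S'_h\bigl(2\nu^{-2}|\xi|^{-2}T\cos\nu\psi\bigr)&=T\cos\nu\psi+O_{-1}\,,\\
\label{w2}
L_YS&=-(s\otimes y+y\otimes s)\cos\nu\psi+O_{-1}\,,
\end{align}
where $Y=\nu^{-1}y\sin\nu\psi$.

The tensors $s\otimes y+y\otimes s$ form a complement to $\mathcal{N}$.
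Indeed, such a tensor lies in $\mathcal{N}$ precisely if
\[
\langle y,\xi\rangle\,s+S(\xi,\xi)\,y-\langle s,y\rangle\,\xi=0\,.
\]
Contraction with $s$ gives $\langle y,\xi\rangle=0$. Contraction with $\xi$
then gives $\langle s,y\rangle=0$, and so $y=0$. As $\mathcal{N}$ has
codimension three, the claim follows.

Thus (\ref{w1}) and (\ref{w2}) produce any amplitude at leading order, and a
shift of the phase does the same for $\sin\nu\psi$. The remainders are again
finite sums of amplitudes times $\cos\nu\psi$ or $\sin\nu\psi$, with negative
powers of $\nu$. They can be removed one after the other. Hence, for any
symmetric tensor $E$ compactly supported in $U$ and any $N$, there are
$u=O_{-2}$ and $Y=O_{-1}$ with
\begin{equation}
\label{wkb}
\mathcal{L}_h(u,Y,0)=E\cos\nu\psi+O_{-N}\,.
\end{equation}

Fix an integer $M\geq1$. Let $\chi$ be a cut-off function supported in $U$ and
equal to one on a closed ball $\overline{B}$ around $x_0$. We apply
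(\ref{wkb}) to $E=-\chi S$ and obtain $z_1=(u,Y,b)$ with
\begin{equation}
\label{z1}
\mathcal{L}_hz_1=O_{-M-1}\,,\qquad b=\chi\cos\nu\psi\,,\qquad
Y=\nu^{-1}\chi y\sin\nu\psi+O_{-2}\,.
\end{equation}
Here $y$ is determined by $S-(s\otimes y+y\otimes s)\in\mathcal{N}$. At $x_0$,
where $s=p\xi$, this gives
\begin{equation}
\label{y}
y=\Bigl(1-\frac{r}{2p}\Bigr)\xi\,.
\end{equation}

\subsection{The averaged term}

We now change the metric itself. For a section $T$ of $\mathcal{N}$, to be
chosen shortly, let
\[
h_\nu=h+2\nu^{-M-2}|\xi|^{-2}\chi T\cos\nu\psi\,.
\]
Then $h_\nu\to h$ in $C^{M+1}$. Each term of $S(h)$ contains at most two
derivatives of $h$ in total. It follows that
\[
S(h_\nu)=S+\nu^{-M}\chi T\cos\nu\psi+O_{-M-1}\,,\qquad
S'_{h_\nu}(u)-S'_h(u)=O_{-M-2}\,.
\]
Inserting this and (\ref{z1}) into (\ref{L}) yields
\begin{align*}
\nu^M\mathcal{L}_{h_\nu}z_1
&=(L_Y+b)(\chi T\cos\nu\psi)+O_{-1}\\
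&=\chi^2\bigl[(T-T\xi\otimes y-y\otimes T\xi)\cos^2\nu\psi
-\langle y,\xi\rangle T\sin^2\nu\psi\bigr]+O_{-1}\\
&=\chi^2\bigl[\tfrac12\Theta+\Theta'\cos2\nu\psi\bigr]+O_{-1}\,,
\end{align*}
where $\Theta'$ does not depend on $\nu$, and
\[
\Theta=(1-\langle y,\xi\rangle)\,T-T\xi\otimes y-y\otimes T\xi\,.
\]
By (\ref{wkb}), with $2\nu$ in place of $\nu$, there is a $z_2$ with
$\mathcal{L}_hz_2=-\chi^2\Theta'\cos2\nu\psi+O_{-1}$. The same equation holds
for $\mathcal{L}_{h_\nu}$, since the difference is $O_{-M}$.

It remains to choose $T$. At $x_0$ take an orthonormal eigenframe of $S$ whose
first member is $\xi$. The tensors $T=\mathrm{diag}(t_2+t_3,t_2,t_3)$ belong
to $\mathcal{N}$, and by (\ref{y}) they give
\[
\Theta=\frac{1}{2p}\,
\mathrm{diag}\bigl((3r-4p)(t_2+t_3),\,rt_2,\,rt_3\bigr)\,.
\]
These fill the plane $r\,\Theta_{11}=(3r-4p)(\Theta_{22}+\Theta_{33})$ in the
space of diagonal tensors. The tensor $S$ does not lie in this plane, because
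\[
(3r-4p)(r-p)-rp=(r-2p)(3r-2p)\neq0
\]
by (\ref{gen}). We can therefore choose $T$ and a number $b_1$ such that
$\frac12\Theta+b_1S$ is the identity at $x_0$. Neither choice depends on
$\chi$, so we may take the support of $\chi$ small enough for
$\frac12\Theta+b_1S$ to be positive definite on it.

Now let
\[
z=\nu^Mz_1+z_2+(0,0,b_1\chi^2)+\varepsilon z_0\,.
\]
As $\nu\to\infty$ we have, uniformly on $\Sigma$,
\[
\mathcal{L}_{h_\nu}z\ \longrightarrow\
\chi^2\bigl(\tfrac12\Theta+b_1S\bigr)+\varepsilon\,\mathcal{L}_hz_0\,.
\]
The first term is non-negative everywhere and positive definite on
$\overline{B}$. The second is positive definite outside $B$, by (\ref{conf}).
For small $\varepsilon>0$ the sum is positive definite everywhere, and hence
so is $\mathcal{L}_{h_\nu}z$ for large $\nu$. Since $M$ was arbitrary, every
$C^\infty$ neighbourhood of $h$ contains such an $h_\nu$. This proves
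Lemma~\ref{Lem}.

\section{Where the metric fails to exist}

In this section we treat $A\omega$ and $\sigma$ as densities, so that the
pairing $\langle A\omega,\omega'\rangle=Q(\omega,\omega')$ needs no metric.
Sobolev norms refer to a fixed background and increase with their order.

For each integer $m\geq1$, let $\mathcal{E}_m$ be the set of metrics $h$ such
that for every smooth $j$ the equation $A_h\omega=j$ has a solution with
\begin{equation}
\label{Em}
\|\omega\|_2\leq m\|j\|_m\,.
\end{equation}
By weak compactness in $H^2$, the set $\mathcal{E}_m$ is closed. If $h$ is
regular and has no Killing fields, then (\ref{reg}) says that $A_h$ is a
continuous bijection between Fr\'echet spaces of smooth fields. By the open
mapping theorem, $h$ lies in some $\mathcal{E}_m$. Moreover, the metrics with
trivial isometry group form an open dense set \cite{Ebin}. For the first
assertion of Theorem~\ref{T3} it therefore suffices to show that \emph{the
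closed set $\mathcal{E}_m\setminus\R$ has no interior point.}

Assume the contrary. We shall improve (\ref{Em}) to an estimate that loses no
derivatives, by means of a differential inequality in the spirit of Mourre's
method \cite{Mourre}. We then show that this estimate is impossible outside
$\R$.

\subsection{A monotone family}

By Lemma~\ref{Lem}, and after changing the sign of $z$, there are an interior
point $h$ of $\mathcal{E}_m\setminus\R$ and a triple $z=(u,Y,b)$ with
$\mathcal{L}_hz<0$. From now on $h$ serves as the background. Let $\Phi_t$ be
the flow of $Y$, and let
\[
Q_t(\omega,\omega')=c_t(d\omega,d\omega')-\int\sigma_t(\omega,\omega')
\]
be the form (\ref{Q}) for the data $\Phi_t^*(h+tu,\alpha,\phi)$, with operator
$A_t$. For small $|t|$ we have $h+tu\in\mathcal{E}_m$. Since (\ref{Q}) is
covariant, there is a $t_0>0$ such that $A_t\omega=j$ can be solved for all
smooth $j$ and all $|t|\leq t_0$, with $\|\omega\|_2\leq C\|j\|_m$.

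At $t=0$, the derivative $\dot\sigma_t$ equals
$\alpha^3(S'_h(u)+L_YS)\,d\mu$ plus a function times $\sigma_0$. Hence there
is a function $a$ with
$\dot\sigma_0+a\sigma_0=\alpha^3\mathcal{L}_hz\,d\mu$. After decreasing $t_0$,
\begin{equation}
\label{mono}
\dot\sigma_t+a\sigma_t\quad
\text{is uniformly negative definite for}\ |t|\leq t_0\,.
\end{equation}

The natural norm for $Q_t$, and its dual, are
\[
\|\omega\|_E^2=\|\omega\|_0^2+\|d\omega\|_0^2\,,\qquad
\|j\|_*=\sup_{\omega\neq0}\frac{\langle j,\omega\rangle}{\|\omega\|_E}\,.
\]
In the Hodge decomposition $\omega=df+\eta$, with $\int f=0$ and $\dv\eta=0$,
the norm $\|\omega\|_E$ is equivalent to $\|f\|_1+\|\eta\|_1$. Define
\[
\Gamma\omega=d(af)+\lambda\eta\,,
\]
where the constant $\lambda$ is so large that $\dot c_t+\lambda c_t$ is
uniformly positive. The operator $\Gamma$ is bounded in $\|\cdot\|_E$, and
\[
\dot Q_t(\omega,\omega)+Q_t(\omega,\Gamma\omega)
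=(\dot c_t+\lambda c_t)(d\eta,d\eta)
-\int(\dot\sigma_t+a\sigma_t)(df,df)+\dots
\]
Every omitted term contains an undifferentiated factor $f$ or $\eta$, and is
bounded by $C\|\omega\|_E(\|f\|_0+\|\eta\|_0)$. By interpolation,
$\|f\|_0+\|\eta\|_0\leq\delta\|\omega\|_E+C_\delta\|\omega\|_{-m}$ for any
$\delta>0$. Together with (\ref{mono}) this gives an $\epsilon>0$ such that
\begin{equation}
\label{gard}
\dot Q_t(\omega,\omega)+Q_t(\omega,\Gamma\omega)
\geq2\epsilon\|\omega\|_E^2-C\|\omega\|_{-m}^2
\end{equation}
for all $\omega\in H^2$ and $|t|\leq t_0$.

\subsection{A Riccati inequality}

Let $j$ and $j'$ be smooth, and let $\omega_t$ and $\omega'_t$ be
corresponding solutions. Symmetry of $Q_t$ gives
\begin{equation}
\label{sym}
\langle j',\omega_t\rangle=Q_t(\omega'_t,\omega_t)=\langle j,\omega'_t\rangle\,.
\end{equation}
This has two consequences. First, $\omega_t$ is the only solution in $H^2$.
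Being bounded in $H^2$, it then depends continuously on $t$ in $H^1$, by
compactness. Second,
$|\langle j',\omega_t\rangle|\leq C\|j\|_*\|j'\|_m$, that is,
\begin{equation}
\label{weak}
\|\omega_t\|_{-m}\leq C\|j\|_*\,.
\end{equation}

Normalize $\|j\|_*=1$ and set $F(t)=\langle j,\omega_t\rangle$, so that
$|F(t)|\leq\|\omega_t\|_E$. From
\[
F(t)-F(t')=-(Q_t-Q_{t'})(\omega_t,\omega_{t'})
\]
we see that $F$ is continuously differentiable, with
$\dot F=-\dot Q_t(\omega_t,\omega_t)$. Now (\ref{gard}) and (\ref{weak}) imply
\begin{equation}
\label{ric}
\dot F\leq\langle j,\Gamma\omega_t\rangle-2\epsilon\|\omega_t\|_E^2+C
\leq-\epsilon F^2+C_1\,.
\end{equation}
The constants $\epsilon$ and $C_1$ do not depend on $j$.

Suppose that $F(0)^2>2C_1/\epsilon$. Follow $F$ forward in $t$ if $F(0)<0$,
and backward if $F(0)>0$. By (\ref{ric}), $|F|$ grows and $1/|F|$ decreases at
a rate of at least $\epsilon/2$. Since $F$ is finite on $[-t_0,t_0]$, we must
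have $|F(0)|\leq2/(\epsilon t_0)$. In every case, then, $|F(0)|$ is bounded
independently of $j$.

Polarization of the symmetric form (\ref{sym}) now gives
$|\langle j',\omega_0\rangle|\leq C\|j\|_*\|j'\|_*$. For a smooth $\omega$ we
take $j=A_0\omega$, so that $\omega_0=\omega$, and let $j'$ represent the
$E$-inner product with $\omega$. The result is
\begin{equation}
\label{ell}
\|\omega\|_E\leq C\|A_0\omega\|_*\qquad\text{for all smooth}\ \omega\,.
\end{equation}

\subsection{Waves along a null direction of $S$}

Since $h\notin\R$ and $\Sigma$ is connected, there is a unit covector $\xi$ at
some point with $S(\xi,\xi)=0$. Choose $\psi$ with $d\psi=\xi$ at that point.
Given $\delta>0$, choose $\chi$ with $\|\chi\|_0=1$, supported where
$|d\psi|\geq\frac12$ and $|\sigma(d\psi,d\psi)|\leq\delta$. For
$f_\nu=\nu^{-1}\chi\sin\nu\psi$ we have
$\liminf_{\nu\to\infty}\|df_\nu\|_E^2\geq\frac18$.

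Split $\sigma\,d\psi=X_\parallel+X_\perp$ into the parts parallel and
orthogonal to $\nabla\psi$. Then $|X_\parallel|\leq2\delta$ on the support of
$\chi$, and
\[
-A_0\,df_\nu=\chi(X_\parallel+X_\perp)\cos\nu\psi+O(\nu^{-1})\,.
\]
Up to a further uniform error $O(\nu^{-1})$, the orthogonal part equals
$\nabla_a\Omega^{ab}$, where
\[
\Omega^{ab}=\nu^{-1}\chi\,|d\psi|^{-2}
\bigl(X_\perp^b\nabla^a\psi-X_\perp^a\nabla^b\psi\bigr)\sin\nu\psi\,.
\]
Its pairing with any $\omega$ is $-\frac12\int\Omega^{ab}(d\omega)_{ab}$,
which is $O(\nu^{-1})\|\omega\|_E$. Hence
$\limsup_{\nu\to\infty}\|A_0\,df_\nu\|_*\leq2\delta$. For small $\delta$ this
contradicts (\ref{ell}), and the first assertion of Theorem~\ref{T3} follows.

For the second assertion, let $h\notin\R$. By the local freedom noted after
(\ref{conf}), every neighbourhood of $h$ contains a non-empty open set of
metrics for which $S$ takes both signs at some point. This set is disjoint
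from $\R$, and by Baire's theorem it is not meagre. So it contains a metric
that is not regular, and $h$ is not an interior point of the regular set.
Together with Theorem~\ref{T2}, this completes the proof.

The description of superspace in \cite{GK} can now be made definite. The open
regions that carry a metric are $\R_+$ and $\R_-$, and there are no others.
What separates them is not thin: it has interior points, and its generic
member is singular. Nor is it characterized by the presence of null vertical
vectors. These occur throughout $\R_+$, where (\ref{Q}) is negative on
gradients and positive on rapidly oscillating transverse one-forms. We have
not decided which of the exceptional metrics outside $\R$ are regular.

\section{Topological issues}

One may ask which three-manifolds admit index one, if the lapse and the matter
fields may be chosen at will. The answer is very restrictive.

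\begin{corollary}
If the index is one for some $(h,\alpha,\phi)$, then $\Sigma$ is finitely
covered by $S^3$, $S^2\times S^1$ or $T^3$. There are $\alpha$ and $\phi$ for
which it is one on a non-empty open set of metrics if and only if $\Sigma$ is
a spherical space form.
\end{corollary}

To see this, let $\tilde h=\alpha^{-2}h$ and $f=-2\log\alpha$. As observed by
Borghini and Fogagnolo \cite{BoFo}, the conformal transformation laws give
\[
\Ric_{\tilde h}+\tilde\nabla^2f+\tfrac12\,df\otimes df
=S+d\phi\cdot d\phi\,.
\]
Wylie \cite{Wylie} has shown the following for closed manifolds. If the
left-hand side is non-negative, then $\pi_1(\Sigma)$ is the fundamental group
of a compact manifold of non-negative sectional curvature, and hence virtually
abelian. If, in addition, it is positive definite at one point, then
$\pi_1(\Sigma)$ is finite.

By geometrization, a closed three-manifold with virtually abelian fundamental
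group has one of the three covers listed, and one with finite fundamental
group is a spherical space form \cite{AFW}. The first statement thus follows
from Theorem~\ref{T1}. For the second, note that the interior of the set
$\{S\geq0\}$ is $\R_+$, again by the local freedom to change $S$ at a point.
Conversely, on a spherical space form the round metric lies in $\R_+$ for
constant $\alpha$ and $\phi$.

\section{Quantum geometrodynamics}

Consider the Wheeler--DeWitt equation integrated against the lapse $\alpha$. A
wave functional that obeys the diffeomorphism constraints has a gradient which
annihilates $\Ver$. If this gradient is written as $\G(V,\cdot)$, then $V$ is
horizontal, and the principal symbol of the equation is a constant multiple of
$\G(V,V)$. The index therefore counts the time directions of the equation, and
it does so also at geometries that are not regular. We use the word
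`hyperbolic' only in this sense of signature, and make no claim about operator
ordering or about a Cauchy problem in infinitely many variables.

For constant lapse in vacuum, the hyperbolic neighbourhood of the round sphere
described in \cite{GK} thus extends over all Ricci-positive geometries, and no
larger open set is hyperbolic. Throughout $\R_+$ the total volume is an
intrinsic time: by (\ref{pos}), every non-zero horizontal vector that
preserves it is spacelike. As soon as one eigenvalue of $S$ becomes negative
anywhere, infinitely many further time directions appear at once.

The choice of lapse matters. Given any $h$ and $\phi$, take $\alpha=1$,
$d\alpha=0$ and $\nabla^2\alpha=-\lambda h$ at some point. There
$S=\Ric-2\lambda h-d\phi\cdot d\phi$, which is negative for large $\lambda$.
Hence no geometry, not even the round sphere, is hyperbolic for all lapse
functions.

\section{Applications}

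We close with three examples from cosmology, all with $\alpha=1$.

Consider first a closed Friedmann geometry of radius $a$ with one
inhomogeneous scalar field. Here $S=2a^{-2}h-d\phi\otimes d\phi$. If the
factor $\kappa$ is restored and the gradient is measured on the unit sphere,
the index is one precisely when
\[
\kappa\,|d\phi|^2\leq2\qquad\text{everywhere}.
\]
This condition does not involve the scale factor, and it is violated by
fluctuations of arbitrarily small amplitude if their wavelength is short
enough.

Next take the vacuum Bianchi~IX geometries $h=\sum_ia_i^2\,\vartheta_i^2$,
with the standard left-invariant one-forms $\vartheta_i$ on $S^3$. Their Ricci
eigenvalues are positive multiples of
\[
(a_1^2+a_2^2-a_3^2)(a_1^2-a_2^2+a_3^2)
\]
and its cyclic permutations \cite{Milnor}. The full theory therefore has index
one exactly if $a_1^2,a_2^2,a_3^2$ satisfy the weak triangle inequalities. The
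minisuperspace metric of this model is Lorentzian for all $a_i$. Beyond that
amount of anisotropy, the truncation has discarded infinitely many timelike
directions.

Finally, consider irrotational dust on a closed slice, for which (\ref{mom})
holds with vanishing right-hand side. Buchert's kinematical backreaction
\cite{Buchert} is
\[
\mathcal{Q}=\bigl\langle(\tr K)^2-|K|^2\bigr\rangle
-\tfrac23\langle\tr K\rangle^2\,,
\]
where the brackets denote averages over $\Sigma$. If $\Ric\geq0$, then
(\ref{rev}) says that $\mathcal{Q}\leq0$, so that backreaction cannot
accelerate the expansion of the total volume. If $\Ric$ has a negative
direction anywhere, Theorem~\ref{T1} provides a solution $K$ with
$\langle\tr K\rangle=0$ and $\mathcal{Q}>0$. Adding a large constant multiple
of $h$ to $K$ changes neither (\ref{mom}) nor $\mathcal{Q}$, and makes the
dust density determined by the Hamiltonian constraint positive. A closed
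geometry thus carries dust data with positive backreaction if and only if its
Ricci tensor has a negative eigenvalue somewhere.

\begin{thebibliography}{99}

\bibitem{DeWitt} B.\,S. DeWitt: Quantum theory of gravity. I. The canonical
theory. Phys. Rev. \textbf{160}, 1113 (1967)

\bibitem{GK} D. Giulini, C. Kiefer: The canonical approach to quantum gravity:
general ideas and geometrodynamics. arXiv:gr-qc/0611141

\bibitem{FH} J.\,L. Friedman, A. Higuchi: Phys. Rev. D \textbf{41}, 2479
(1990)

\bibitem{G95} D. Giulini: What is the geometry of superspace? Phys. Rev. D
\textbf{51}, 5630 (1995). We refer to the version arXiv:gr-qc/9311017

\bibitem{HMW} J.\,B. Hartle, W.\,A. Miller, R.\,M. Williams: Signature of the
simplicial supermetric. arXiv:gr-qc/9609028

\bibitem{G09} D. Giulini: The superspace of geometrodynamics. arXiv:0902.3923

\bibitem{DT} C. De Lellis, P.\,M. Topping: Almost-Schur lemma. arXiv:1003.3527

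\bibitem{Cheng} X. Cheng: An almost-Schur type lemma for symmetric $(2,0)$
tensors and applications. arXiv:1208.2152

\bibitem{LX} J. Li, C. Xia: An integral formula and its applications on
sub-static manifolds. arXiv:1603.02201

\bibitem{BF} R. Bartnik, G. Fodor: Phys. Rev. D \textbf{48}, 3596 (1993);
arXiv:gr-qc/9304004

\bibitem{G99} D. Giulini: The generalized thin-sandwich problem and its local
solvability. arXiv:gr-qc/9805065

\bibitem{BEM} J.-P. Bourguignon, D.\,G. Ebin, J.\,E. Marsden: Sur le noyau des
op\'erateurs pseudo-diff\'erentiels \`a symbole surjectif et non injectif.
C.\,R. Acad. Sci. Paris A \textbf{282}, 867 (1976)

\bibitem{BE} M. Berger, D.\,G. Ebin: Some decompositions of the space of
symmetric tensors on a Riemannian manifold. J. Diff. Geom. \textbf{3}, 379
(1969)

\bibitem{Nash} J. Nash: $C^1$ isometric imbeddings. Ann. Math. \textbf{60},
383 (1954)

\bibitem{DeTurck} D.\,M. DeTurck: Existence of metrics with prescribed Ricci
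curvature: local theory. Invent. Math. \textbf{65}, 179 (1981)

\bibitem{Ebin} D.\,G. Ebin: The manifold of Riemannian metrics. Proc. Symp.
Pure Math. \textbf{15}, 11 (1970)

\bibitem{Mourre} E. Mourre: Absence of singular continuous spectrum for
certain self-adjoint operators. Commun. Math. Phys. \textbf{78}, 391 (1981)

\bibitem{BoFo} S. Borghini, M. Fogagnolo: Comparison geometry for substatic
manifolds and a weighted isoperimetric inequality. arXiv:2307.14618

\bibitem{Wylie} W. Wylie: A warped product version of the Cheeger--Gromoll
splitting theorem. arXiv:1506.03800, Theorem 1.5

\bibitem{AFW} M. Aschenbrenner, S. Friedl, H. Wilton: \emph{3-Manifold Groups}
(European Mathematical Society, Z\"urich 2015)

\bibitem{Milnor} J. Milnor: Curvatures of left invariant metrics on Lie
groups. Adv. Math. \textbf{21}, 293 (1976)

\bibitem{Buchert} T. Buchert: On average properties of inhomogeneous fluids in
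general relativity I: dust cosmologies. arXiv:gr-qc/9906015

\end{thebibliography}

\end{document}
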